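\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DT}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Dc}{\check D}
\newcommand{\Bt}{\widetilde B}
\newcommand{\St}{\widetilde \Sigma}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmint}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{On the density of real Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

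\begin{abstract}
We study the real points of a real algebraic variety at which a variation of Hodge structure acquires extra Hodge classes of a prescribed type, compatible with complex conjugation. We prove that they are dense in a connected component of the real locus as soon as the complex Hodge locus of the same type has one component of the expected codimension. There is no assumption on the weight or on the monodromy. In particular Chai's density theorem holds over the reals for Hodge generic algebraic families, while we show that it fails for analytic ones. This answers a question of de Gaay Fortman. As an application we find, in every topological type, real curves of genus four whose Jacobian is of Mumford type.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge locus of a family of smooth projective varieties is the set of parameters at which the cohomology of the fibre carries more Hodge tensors than that of the very general fibre. It records, for instance, the jumps of the Picard number or of the ring of endomorphisms. Although it is a countable union of proper subvarieties, it is often dense in the Euclidean topology. The first general explanation was Green's infinitesimal criterion for Noether--Lefschetz loci \cite{CHM}. Colombo and Pirola \cite{CP} found a similar criterion for abelian subvarieties, and Chai \cite{Chai} one for Hodge classes of any type in a Shimura variety.

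When the family is defined over $\R$, one would like to find dense sets of \emph{real} parameters with extra classes, and to prescribe how complex conjugation acts on these classes. Benoist gave a real form of Green's criterion and used it to study sums of three squares \cite{Ben1} and the period-index problem \cite{Ben2}. His hypothesis involves the real structure and has to be checked on each connected component of the real locus. De Gaay Fortman \cite{dGF} then proved that the criterion of Colombo and Pirola holds over $\R$ with no change in the hypothesis. In the introduction of that paper he asks whether Chai's theorem can also be carried over to the real numbers. Here we answer this question, and we do so for variations of Hodge structure of any weight.

\subsection{Complex Hodge loci}
Let $\mathbb V$ be a polarized integral variation of Hodge structure on a smooth connected complex quasi-projective variety $B$, with generic Mumford--Tate group $G$. On the universal cover $\pi: \Bt \rightarrow B$ we have the period map
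\[ \Phi: \Bt \longrightarrow D \subset \Dc, \]
where $\Dc$ is a flag variety of $G(\C)$ and $D$ is an open orbit of $G(\R)$. A \emph{type} is a pair $(M,h)$, where $M \subset G$ is a connected $\Q$-subgroup and $h \in D$ is a Hodge structure whose Mumford--Tate group is contained in $M$. It defines the orbits $D_M = M(\R)h$ and $\Dc_M = M(\C)h$. We call $c = \dim \Dc - \dim \Dc_M$ the codimension of the type. The Hodge locus of this type is
\[ \HL(M) = \bigcup_{a \in G(\Q)} \pi \big( \Phi^{-1}(aD_M) \big). \]
We say that it has a \emph{typical component} if one of the sets $\Phi^{-1}(aD_M)$ has an irreducible component of codimension $c$. The existence and the distribution of typical components are by now well understood, see Tayou--Tholozan \cite{TT}, Baldi--Klingler--Ullmo \cite{BKU}, Eterovi\'c--Scanlon \cite{ES}, Khelifa--Urbanik \cite{KU} and, in the mixed case, Khelifa \cite{Khe}. These works concern complex points.

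\subsection{Real Hodge loci}
Suppose now that $B = S(\C)$ for a variety $S$ over $\R$ and that $\mathbb V$ has a real structure (see \S \ref{involution}), as happens for the cohomology of a family defined over $\R$. Let $\Sigma$ be a connected component of $S(\R)$ and $\St$ a connected component of $\pi^{-1}(\Sigma)$. Along $\St$, complex conjugation acts on the fibre of $\mathbb V$ as a rational involution $\sigma$, which normalizes $G$. Let $H$ be the identity component of its centralizer in $G$. The period map sends $\St$ into a single orbit $D_\Sigma$ of the identity component $H(\R)^+$ of $H(\R)$.

We say that $(M,h)$ is a \emph{real type on $\Sigma$} if $\sigma$ normalizes $M$ and $h \in D_\Sigma$. The Mumford--Tate group at any point of $\St$ gives such a pair, so real types account for all the points of the Hodge locus lying in $\Sigma$. The \emph{real Hodge locus} of type $(M,h)$ is
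\[ \HL_\Sigma(M) = \bigcup_{a \in H(\Q)} \pi \big( \St \cap \Phi^{-1}(aD_M) \big). \]
Since $a$ commutes with $\sigma$, conjugation acts on the extra Hodge tensors in the same way at all of these points. A point $\pi(x)$ of this set is called \emph{transverse} if $x$ and $a$ can be chosen so that $\Phi$ is transverse to $aD_M$ at $x$. In that case $\St \cap \Phi^{-1}(aD_M)$ is, near $x$, a submanifold of real codimension $c$ in $\St$.

\subsection{Main results}
Our first theorem says that the real problem reduces entirely to the complex one.

\begin{thmint} \label{int_main}
Let $(M,h)$ be a real type on $\Sigma$. If $\HL(M)$ has a typical component, then the transverse points of $\HL_\Sigma(M)$ are dense in $\Sigma$. Otherwise $\HL_\Sigma(M)$ has no transverse points.
\end{thmint}

Notice that the typical component is not required to be real, nor to come anywhere near $\Sigma$. The difficulty is that over $\R$ we may move $D_M$ only by the small group $H$, and a local computation cannot show that this is enough to achieve transversality. Instead we let the involution $\sigma$ vary in its complex conjugacy class. The involutions for which transversality holds form a Zariski open set, and this set is invariant under monodromy.

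Theorem \ref{int_main} can be combined with the criterion of \cite{ES, KU} to give a purely numerical statement. Let $N \subset G$ be the connected algebraic monodromy group. Given a connected normal $\Q$-subgroup $L$ of $G$, let $m_L$ be the generic rank of the map $\Bt \rightarrow \Dc/L(\C)$ induced by $\Phi$, and let $c_L$ be the codimension of the image of $\Dc_M$ in $\Dc/L(\C)$.

\begin{thmint} \label{int_num}
Let $(M,h)$ be a real type on $\Sigma$. The transverse points of $\HL_\Sigma(M)$ are dense in $\Sigma$ if and only if $m_L \geq c_L$ for every such $L$ contained in $N$.
\end{thmint}

It follows from Theorem \ref{int_main} that Chai's criterion, with unchanged hypothesis, implies the density of the real Hodge locus of every real type, provided that the family is algebraic and Hodge generic. We show by examples that neither of these two assumptions can be removed.

As an application we obtain real curves with special Jacobians in every component of the real moduli space.

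\begin{thmint} \label{int_curves}
Let $C$ be a smooth projective geometrically connected real curve of genus $g \geq 2$.
\begin{enumerate}
\item If $g \leq 6$ and $F$ is any totally real field of degree $g$, then $C$ has arbitrarily small real deformations $C'$ with $F \subset \End_\R (\Jac C') \otimes \Q$.
\item If $g=4$, then $C$ has arbitrarily small real deformations whose Jacobian is of Mumford type. In particular these Jacobians have no complex endomorphisms besides $\Z$, but their Mumford--Tate group is not $\GSp_8$.
\end{enumerate}
\end{thmint}

Over $\C$, the existence of curves as in the second statement was a question of Serre, answered in \cite{BKU}.

\subsection{Structure of the paper}
In Section \ref{background} we collect what we need about period maps and monodromy. In Section \ref{real} we describe the real period domain and recall how a transverse real translate produces real Hodge points. Section \ref{transversality} contains the proof of Theorem \ref{int_main} (i.e.\ Theorem \ref{main}) and Section \ref{numerical} the proof of Theorem \ref{int_num} (i.e.\ Theorem \ref{num}). In Section \ref{comparison} we compare our results with the criteria of Chai and de Gaay Fortman and give the counterexamples. In Section \ref{curves} we prove Theorem \ref{int_curves}.

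\section{Period maps and monodromy} \label{background}

In this section there is no real structure. We set $n = \dim B$. A general reference is \cite{GGK}.

\subsection{The period map}
We trivialize $\pi^{-1} \mathbb V_\Q$ and call its fibre $V$. The Hodge structure at $x \in \Bt$ is a homomorphism $h_x: \DT \rightarrow \GL(V_\R)$, where $\DT(\R) = \C^*$. The group $G$ is the smallest $\Q$-subgroup of $\GL(V)$ through which all the $h_x$ factor. It is connected and reductive. It is the Mumford--Tate group of $h_x$ for all $x$ outside a countable union of proper closed analytic subsets, and these $x$ are called Hodge generic.

All the $h_x$ lie in one $G(\R)$-conjugacy class $D$. We identify a Hodge structure with its Hodge filtration, so that $D$ is an open subset of the $G(\C)$-orbit $\Dc$ of filtrations and $\Phi(x) = h_x$ is holomorphic. A point $h \in D$ gives a Hodge decomposition $\g_\C = \bigoplus_k \g^{k,-k}$ of the Lie algebra of $G$. The stabilizer $P_h \subset G(\C)$ of its filtration is a parabolic subgroup, hence connected, with Lie algebra $F^0 \g = \bigoplus_{k \geq 0} \g^{k,-k}$.

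\subsection{Monodromy}
The fundamental group of $B$ acts on $\Bt$ and on $V$, and $\Phi(\gamma x) = \gamma \Phi(x)$. Let $N$ be the identity component of the Zariski closure of its image in $\GL(V)$. The following theorem is the only place in the proof of Theorem \ref{int_main} where we use that $B$ is algebraic.

\begin{thm}[Deligne, Andr\'e] \label{andre}
The group $N$ is a semisimple normal $\Q$-subgroup of $G$, and $\Phi(\Bt)$ is contained in a single orbit of $N(\C)$.
\end{thm}

The first assertion is \cite[Theorem 1]{And}. For the second, the variation with fibre $\g / \mathfrak n$, where $\mathfrak n$ is the Lie algebra of $N$, has finite monodromy. It is therefore constant on $\Bt$, by the theorem of the fixed part \cite{Sch}. Since the adjoint representation of $G/N$ has central kernel, the induced map $\Bt \rightarrow \Dc/N(\C)$ is constant. See also \cite[Chapter III]{GGK}.

\subsection{The incidence manifold}
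Let $(M,h)$ be a type of codimension $c$. The image of $M$ in the adjoint group of $G$ is stable under the Cartan involution given by $h(i)$, so $M$ is reductive. The orbit $\Dc_M$ is a smooth projective subvariety of $\Dc$ and $D_M$ is open in it. When we say that $\Phi$ is transverse to a submanifold at $x$, it is understood that $\Phi(x)$ belongs to this submanifold. Let
\[ \mathcal I = \{ (x,a) \in \Bt \times G(\C) \ | \ \Phi(x) \in a \Dc_M \} \]
and let $p: \mathcal I \rightarrow G(\C)$ be the projection. The map $(x,a) \mapsto a^{-1}\Phi(x)$ is a submersion, so $\mathcal I$ is a complex manifold of dimension $n + \dim G - c$. It is a fibre bundle over $\Bt$ with connected fibres, hence it is connected. The differential of $p$ is surjective at $(x,a)$ exactly when $\Phi$ is transverse to $a \Dc_M$ at $x$.

\begin{lem} \label{incidence}
If, for some $a \in G(\C)$, the analytic set $\Phi^{-1}(a\Dc_M)$ has dimension at most $n-c$ at one of its points, then $\Phi$ is transverse at some point to some $G(\C)$-translate of $\Dc_M$.
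\end{lem}

\begin{proof}
Otherwise the maximal rank $r$ of $p$ is less than $\dim G$. On the dense open set where the rank is $r$, the fibres of $p$ have dimension $\dim \mathcal I - r > n-c$. By upper semicontinuity of the local fibre dimension, the same inequality holds at every point of $\mathcal I$. But the fibre of $p$ over $a$ is $\Phi^{-1}(a \Dc_M)$.
\end{proof}

\section{Real structures} \label{real}

\subsection{The involution} \label{involution}
From now on $S$ is a smooth geometrically connected quasi-projective variety over $\R$, $B = S(\C)$ and $\iota: B \rightarrow B$ is complex conjugation.

\begin{defi}
A real structure on $\mathbb V$ is an isomorphism of local systems $\mathbb V_\Q \rightarrow \iota^{-1} \mathbb V_\Q$ whose stalks $\sigma_b: V_b \rightarrow V_{\iota(b)}$ satisfy $\sigma_{\iota(b)} \sigma_b = 1$ and, after $\C$-linear extension, $\sigma_b(V_b^{p,q}) = V_{\iota(b)}^{q,p}$.
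\end{defi}

Fix $\Sigma$ and $\St$ as in the introduction, and a point $x_0 \in \St$. Let $\tilde \iota$ be the lift of $\iota$ to $\Bt$ which fixes $x_0$. It is an anti-holomorphic involution and $\St$ is a connected component of its fixed locus. In our trivialization the maps $\sigma_b$ become one involution $\sigma \in \GL(V)$, and
\begin{equation} \label{conj}
h_{\tilde \iota(x)}(z) = \sigma h_x(\bar z) \sigma^{-1}.
\end{equation}
Hence $\sigma$ normalizes $G$, and it normalizes the Mumford--Tate group of $h_x$ for every $x \in \St$. We denote by $\theta$ the involution of $G$ given by conjugation by $\sigma$, so that $H$ is the identity component of $G^\theta$. Let $\mathfrak h$ be the Lie algebra of $H$.

The antilinear involution $\rho(v) = \sigma(\bar v)$ of $V_\C$ acts on filtrations, and
\begin{equation} \label{rho}
\Phi \circ \tilde \iota = \rho \circ \Phi, \qquad \rho(ay) = \theta(\bar a) \rho(y)
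\end{equation}
for $a \in G(\C)$ and $y \in \Dc$. Thus $\rho$ is an anti-holomorphic involution of $\Dc$ which commutes with $H(\R)$. We denote its fixed locus by $\Dc^\rho$. A point $h \in D$ lies in $\Dc^\rho$ if and only if $\sigma$ exchanges $V^{p,q}$ and $V^{q,p}$ for all $p$ and $q$.

\subsection{The real period domain}
The next lemma is a standard property of symmetric subgroups acting on flag varieties.

\begin{lem} \label{open_orbit}
Let $h \in D \cap \Dc^\rho$. Then $\g_\C = \mathfrak h_\C + F^0 \g$. Consequently $P_h H(\C)$ is Zariski open in $G(\C)$, the orbit $H(\C)h$ is Zariski open in $\Dc$, and $H(\R)^+ h$ is a connected component of $D \cap \Dc^\rho$.
\end{lem}

\begin{proof}
The involution $\theta$ exchanges $\g^{k,-k}$ and $\g^{-k,k}$. If $\xi \in \g^{k,-k}$ with $k<0$, then
\[ \xi = (\xi + \theta \xi) - \theta \xi \in \mathfrak h_\C + F^0 \g. \]
This proves the equality and its first two consequences. The surjection $\mathfrak h_\C \rightarrow T_h \Dc$ intertwines complex conjugation on $\mathfrak h_\C$ with the differential of $\rho$, by \eqref{rho}. Taking fixed parts, $\mathfrak h_\R$ surjects onto $T_h \Dc^\rho$. So all the orbits of $H(\R)^+$ in $D \cap \Dc^\rho$ are open. Being connected, they are the connected components.
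\end{proof}

We let $D_\Sigma$ be the component which contains $\Phi(\St)$. If $(M,h)$ is a real type on $\Sigma$, then $D_\Sigma = H(\R)^+ h$, and $\Dc_M$ is stable under $\rho$ by \eqref{rho}.

\subsection{From real translates to rational ones}
The following approximation argument is the one used in \cite{Ben1} for Noether--Lefschetz loci and in \cite{dGF} for abelian subvarieties.

\begin{lem} \label{approx}
Let $(M,h)$ be a real type on $\Sigma$. Suppose that $x \in \St$ and $a \in H(\R)$ satisfy $\Phi(x) = ah$, and that $\Phi$ is transverse to $a \Dc_M$ at $x$. Then $\pi(x)$ is a limit of transverse points of $\HL_\Sigma(M)$.
\end{lem}

\begin{proof}
The fixed locus of an anti-holomorphic involution has, as tangent space, a real form of the complex tangent space. Therefore, taking fixed parts in
\[ d(a^{-1} \Phi)(T_x \Bt) + T_h \Dc_M = T_h \Dc, \]
we see that $a^{-1}\Phi: \St \rightarrow \Dc^\rho$ is transverse to $\Dc_M \cap \Dc^\rho$ at $x$. By the implicit function theorem, for $a' \in H(\R)$ close to $a$ there is $x' \in \St$ close to $x$ such that $a'^{-1} \Phi(x')$ lies in $\Dc_M$. This point is close to $h$, so it lies in $D_M$. Since transversality is an open condition on $\mathcal I$, the map $\Phi$ is transverse to $a' D_M$ at $x'$. Finally, we can take $a' \in H(\Q)$, because the rational points of a connected linear algebraic group over $\Q$ are dense in its real points \cite[Theorem 7.7]{PR}.
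\end{proof}

\section{Transversality} \label{transversality}

We now prove the following more precise version of Theorem \ref{int_main}.

\begin{thm} \label{main}
For a real type $(M,h)$ on $\Sigma$, the following are equivalent.
\begin{enumerate}
\item The transverse points of $\HL_\Sigma(M)$ are dense in $\Sigma$.
\item $\HL_\Sigma(M)$ has a transverse point.
\item $\HL(M)$ has a typical component.
\item There are $x \in \Bt$ and $a \in G(\C)$ such that $\Phi$ is transverse to $a \Dc_M$ at $x$.
\end{enumerate}
\end{thm}

The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are clear and $(3) \Rightarrow (4)$ follows from Lemma \ref{incidence}. In the rest of this section we assume $(4)$ and prove $(1)$. The idea of propagating a rank condition along the Zariski closure of the monodromy also appears in the work of Andr\'e, Corvaja and Zannier on Betti maps \cite{ACZ}.

\subsection{The bundle of translates}
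Let $P = P_h$ and $K = P \cap H(\C)$. Consider
\[ \mathcal E = \{ (x,a) \in \Bt \times G(\C) \ | \ \Phi(x) = ah \}. \]
This is a holomorphic principal $P$-bundle over $\Bt$. We regard its fibre $\mathcal E_x$ as a coset of $P$ in $G(\C)$. In particular $\mathcal E_x$ is an irreducible algebraic variety. Let $\Delta \subset \mathcal E$ be the set of pairs $(x,a)$ such that $\Phi$ is not transverse to $a \Dc_M$ at $x$, that is
\[ d(a^{-1} \Phi)(T_x \Bt) + T_h \Dc_M \neq T_h \Dc. \]
This is a condition on the vanishing of minors. So $\Delta$ is a closed analytic subset of $\mathcal E$ and each fibre $\Delta_x$ is Zariski closed in $\mathcal E_x$.

The group $K$ may be disconnected. For families of abelian varieties, for instance, it involves a full orthogonal group. To keep track of all its components we define
\[ U_x = \{ a \in \mathcal E_x \ | \ \text{no connected component of} \ aK \ \text{is contained in} \ \Delta_x \}. \]

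\begin{lem} \label{Ux}
The set $U_x$ is Zariski open in $\mathcal E_x$ for all $x$, and it is non-empty for some $x$.
\end{lem}

\begin{proof}
Let $K^0$ be the identity component of $K$ and write $K = k_1K^0 \cup \ldots \cup k_sK^0$. The set
\[ \Delta'_x = \{ a \in \mathcal E_x \ | \ aK^0 \subset \Delta_x \} = \bigcap_{k \in K^0} \Delta_x k^{-1} \]
is Zariski closed and contained in $\Delta_x$. The complement of $U_x$ is the finite union of the closed sets $\Delta'_x k_i^{-1}$. Hence $U_x$ is open and, as $\mathcal E_x$ is irreducible, it is non-empty whenever $\Delta_x \neq \mathcal E_x$.

Take $x$ and $a$ as in $(4)$. Then $\Phi(x) = a \mu h$ for some $\mu \in M(\C)$, and $a \mu \Dc_M = a \Dc_M$. So $a \mu \in \mathcal E_x \setminus \Delta_x$.
\end{proof}

\subsection{An invariant open set}
The main step is the following.

\begin{prop} \label{key}
There is a point $x_1 \in \Bt$ such that $U_{x_1} \cap H(\C) \neq \emptyset$.
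\end{prop}

\begin{proof}
We must show that the set
\[ \Omega = \bigcup_{x \in \Bt} U_x H(\C) \subset G(\C) \]
contains the identity.

\medskip

{\it Step 1: $\Omega$ is Zariski open and non-empty.} By Lemma \ref{open_orbit}, the multiplication map $P \times H(\C) \rightarrow G(\C)$ has surjective differential at the identity, and hence everywhere by homogeneity. The same is then true of $\mathcal E_x \times H(\C) \rightarrow G(\C)$. This morphism is therefore smooth, and in particular open in the Zariski topology. The claim follows from Lemma \ref{Ux}.

\medskip

{\it Step 2: $\Omega$ is invariant under left multiplication by $N(\C)$.} Let $\Gamma$ be the subgroup of finite index of $\pi_1(B)$ consisting of the elements whose monodromy lies in $N$. Its image is Zariski dense in $N$. For $\gamma \in \Gamma$, the equivariance of $\Phi$ shows that $(x,a) \mapsto (\gamma x, \gamma a)$ preserves $\mathcal E$ and $\Delta$. This map commutes with the right action of $K$, so $\gamma U_x = U_{\gamma x}$ and $\gamma \Omega = \Omega$. The stabilizer of the Zariski closed set $G(\C) \setminus \Omega$ is a Zariski closed subgroup. Therefore it contains $N(\C)$.

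\medskip

{\it Step 3: $\Omega$ is invariant under left multiplication by $P_0 = P_{\Phi(x_0)}$.} By Theorem \ref{andre}, $\mathfrak n$ is a semisimple ideal of $\g$, so $\g = \mathfrak n \oplus \mathfrak z$ where $\mathfrak z$ is the centralizer of $\mathfrak n$. Both summands are ideals, hence Hodge substructures at $\Phi(x_0)$, and the Lie algebra of $P_0$ is $F^0 \mathfrak n \oplus F^0 \mathfrak z$. Since $P_0$ is connected, it is generated by a subgroup of $N(\C)$ and by the connected subgroup $Q$ with Lie algebra $F^0 \mathfrak z$.

In view of Step 2 it is enough to consider $q \in Q$. This element fixes $\Phi(x_0)$ and commutes with $N(\C)$. Therefore it fixes every point of the orbit $N(\C) \Phi(x_0)$, and Theorem \ref{andre} gives
\[ q \circ \Phi = \Phi. \]
It follows that $(x,a) \mapsto (x,qa)$ preserves $\mathcal E$ and $\Delta$. So $qU_x = U_x$ for all $x$ and $q \Omega = \Omega$.

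\medskip

{\it Step 4: conclusion.} We now use that $x_0$ is a real point. By Lemma \ref{open_orbit}, the double coset $P_0 H(\C)$ is Zariski open in the irreducible variety $G(\C)$. By Step 1 it meets $\Omega$. But $\Omega$ is invariant under $P_0$ on the left and under $H(\C)$ on the right. Hence it contains the whole double coset, and in particular the identity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $O = H(\C)h$. It is Zariski open in $\Dc$ and it contains $D_\Sigma$. Hence $\Bt^0 = \Phi^{-1}(O)$ contains $\St$ and is the complement of a proper closed analytic subset of $\Bt$. In particular $\Bt^0$ is connected. The set
\[ \mathcal J = \{ (x,a) \in \Bt \times H(\C) \ | \ \Phi(x) = ah \} \subset \mathcal E \]
is the pull-back by $\Phi$ of the principal $K$-bundle $H(\C) \rightarrow O$. It is thus a complex manifold and a principal $K$-bundle over $\Bt^0$.

Take $x_1$ and $a_1 \in U_{x_1} \cap H(\C)$ as in Proposition \ref{key}. Then $x_1 \in \Bt^0$ and the fibre of $\mathcal J$ over $x_1$ is $a_1K$. Since $\Bt^0$ is connected, every connected component of $\mathcal J$ contains a connected component of this fibre. By the definition of $U_{x_1}$, no component of $\mathcal J$ is contained in $\Delta$.

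By \eqref{rho}, the map $(x,a) \mapsto (\tilde \iota(x), \bar a)$ is an anti-holomorphic involution of $\mathcal J$. The set
\[ \mathcal J_\Sigma = \{ (x,a) \in \St \times H(\R)^+ \ | \ \Phi(x) = ah \} \]
is open in its fixed locus. A holomorphic function which vanishes on a non-empty open subset of this fixed locus vanishes on a neighbourhood of that subset in $\mathcal J$. So if $\Delta$ contained a non-empty open subset of $\mathcal J_\Sigma$, it would contain a component of $\mathcal J$. We conclude that $\mathcal J_\Sigma \setminus \Delta$ is dense in $\mathcal J_\Sigma$.

The projection $\mathcal J_\Sigma \rightarrow \St$ is surjective, because $\Phi(\St) \subset D_\Sigma = H(\R)^+h$. Hence the image of $\mathcal J_\Sigma \setminus \Delta$ is dense in $\St$. Lemma \ref{approx} applies to every point of this image, and $\pi(\St) = \Sigma$. This proves $(1)$. \qed

\section{The numerical criterion} \label{numerical}

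Let $L$ be a connected normal $\Q$-subgroup of $G$. The orbit space $\Dc/L(\C)$ is a flag variety of $G/L$, and we let $\Phi_L: \Bt \rightarrow \Dc/L(\C)$ be the induced map. Recall that $m_L$ is the generic rank of $\Phi_L$ and that $c_L$ is the codimension of the image of $\Dc_M$.

\begin{thm} \label{num}
Let $(M,h)$ be a real type on $\Sigma$. The conditions of Theorem \ref{main} hold if and only if $m_L \geq c_L$ for every connected normal $\Q$-subgroup $L$ of $G$ contained in $N$.
\end{thm}

Condition $(4)$ does not involve the real structure. Its characterization by dimension inequalities, and the use of the Ax--Schanuel theorem to obtain it, are due to Eterovi\'c--Scanlon \cite{ES} and Khelifa--Urbanik \cite{KU}. We give the argument in the form that we need.

\subsection{The Ax--Schanuel theorem}
We use the following special case of the theorem of Bakker and Tsimerman.

\begin{thm}[{\cite[Theorem 1.1]{BT}}] \label{AS}
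Consider a polarized integral variation of Hodge structure on a smooth connected complex algebraic variety $Z$, with connected algebraic monodromy group $L$. Let $\Dc_Z$ be the $L(\C)$-orbit which contains the image of the period map $\Phi_Z$ on the universal cover. Let $Y \subset \Dc_Z$ be a closed algebraic subset of pure codimension $e$ and let $A$ be an irreducible component of $\Phi_Z^{-1}(Y)$. If the image of $A$ is Zariski dense in $Z$, then $\dim A \leq \dim Z - e$.
\end{thm}

\subsection{Proof of Theorem \ref{num}}
If $\Phi$ is transverse to $a\Dc_M$ at $x$, then $\Phi_L$ is transverse at $x$ to the image of $a \Dc_M$. Hence $m_L \geq c_L$.

Conversely, assume the inequalities. There are finitely many groups $L$ to consider, since $N$ is semisimple. By Baire's theorem we can choose $(x,a) \in \mathcal I$ such that $p$ has maximal rank at $(x,a)$, the point $x$ is Hodge generic, and every $\Phi_L$ has rank $m_L$ at $x$. By the constant rank theorem, a small connected neighbourhood $A$ of $x$ in $\Phi^{-1}(a\Dc_M)$ is a complex manifold. By Lemma \ref{incidence} it is enough to show that $\dim A \leq n-c$.

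The Zariski closure of $\pi(A)$ in $B$ is irreducible. Let $Z$ be its smooth locus. Since $A$ contains a Hodge generic point, its other points are Hodge generic outside a countable union of proper analytic subsets. So, after moving $x$ slightly in $A$ and shrinking $A$, we may also assume that $\pi(A) \subset Z$. This does not change the Zariski closure.

The generic Mumford--Tate group of $\mathbb V|_Z$ is $G$. By Theorem \ref{andre} applied to $Z$, the connected algebraic monodromy group $L \subset N$ of $\mathbb V|_Z$ is normal in $G$, and $\Phi_L$ is constant on $\pi^{-1}(Z)$ near $x$. As $\Phi_L$ has rank $m_L$ at $x$, we get
\[ \dim Z \leq n - m_L. \]
The map from $a \Dc_M$ onto its image in $\Dc/L(\C)$ is an equivariant map of homogeneous spaces. Hence its fibre $Y = a\Dc_M \cap L(\C)\Phi(x)$ has pure codimension $c - c_L$ in $L(\C) \Phi(x)$. The manifold $A$ is identified with an open subset of $\Phi_Z^{-1}(Y)$, so Theorem \ref{AS} gives
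\[ \dim A \leq \dim Z - (c - c_L) \leq n - c + (c_L - m_L) \leq n-c. \]
This proves the theorem. \qed

\subsection{Simple monodromy}
Let $m$ be the generic rank of $\Phi$, that is the number of moduli of the variation. When the monodromy is as large as possible the criterion becomes a single inequality. We can then also treat types which are not stable under conjugation.

\begin{cor} \label{simple}
Suppose that $N$ is the derived group of $G$ and that it is almost simple over $\Q$. Let $(M,h)$ be a type of codimension $c$ with $h \in D_\Sigma$.
\begin{enumerate}
\item If $\sigma$ normalizes $M$ and $m \geq c$, then $\HL_\Sigma(M)$ is dense in $\Sigma$.
\item In general, if $m \geq 2c$, then $\HL(M) \cap \Sigma$ is dense in $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
The only groups $L$ are the trivial group and $N$. The first gives the inequality $m \geq c$. The second gives no condition, because $\Dc/N(\C)$ is a point. This proves $(1)$.

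For $(2)$, let $M'$ be the identity component of $M \cap \theta(M)$. Since $h \in \Dc^\rho$, the image of $h: \DT \rightarrow M_\R$ is stable under $\theta$. Hence $(M',h)$ is a real type on $\Sigma$. The Lie algebras of $M$ and $\theta(M)$ are Hodge substructures of $\g$ at $h$, so
\[ T_h \Dc_{M'} = T_h \Dc_M \cap T_h \Dc_{\theta(M)}. \]
As $\Dc_{\theta(M)} = \rho(\Dc_M)$, the codimension of $(M',h)$ is at most $2c$. We conclude by $(1)$, because $\HL_\Sigma(M') \subset \HL(M)$.
\end{proof}

\section{Chai's criterion} \label{comparison}

\subsection{The results of Chai and de Gaay Fortman}
Chai \cite{Chai} considers a holomorphic period map with values in the Hermitian domain $D$ of a Shimura datum, whose group $G$ need not be the generic Mumford--Tate group. His hypothesis bounds the corank of the period map at some point by a constant, which depends only on $G$ and $M$. The constant is defined so that every subspace of $T_hD$ of at most that codimension is transverse to $T_h D_M$, after a rotation by the stabilizer of $h$ in $G(\R)$. He concludes that $\HL(M)$ is dense. His hypothesis implies condition $(4)$ of Theorem \ref{main}, and so we obtain the following.

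\begin{cor} \label{chai_real}
Suppose that a real algebraic family satisfies Chai's hypothesis for $G$ and $M$, and that $G$ is its generic Mumford--Tate group. If $(M,h)$ is a real type on $\Sigma$, then $\HL_\Sigma(M)$ is dense in $\Sigma$.
\end{cor}

The requirement $h \in D_\Sigma$ in the definition of a real type is needed for $D_M$ to meet the real period domain. This accounts for Benoist's example \cite[Remark 1.5]{Ben1} of real quartic surfaces with ten spheres, whose real Picard number never jumps.

The theorem of de Gaay Fortman \cite{dGF} concerns one kind of type, given by abelian subvarieties, and it holds for analytic families. It assumes the condition of Colombo and Pirola, which is stronger than transversality. We now show that Chai's criterion has no such analytic version.

\subsection{Two counterexamples}
Let $Y$ be a positive definite real symmetric $2 \times 2$ matrix. For $t$ in the upper half plane, consider the principally polarized abelian surface
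\[ A_t = \C^2 / (\Z^2 + tY \Z^2). \]
Complex conjugation on $\C^2$ gives a real structure on this family, lying over $t \mapsto - \bar t$. The real locus $\Sigma$ is the positive imaginary axis. Take $G = \GSp_4$ and let $(M,h)$ be the real type given by real multiplication by $\Q(\sqrt 3)$, as in \S \ref{RM} below. It has codimension one. At a point of $\HL_\Sigma(M)$, the algebra $\End_\R(A_t) \otimes \Q$ contains an element $R$ which is fixed by the Rosati involution and satisfies $R^2 = 3$.

\begin{prop} \label{counter}
For every $Y$, Chai's hypothesis holds and $\HL(M)$ is dense. However $\HL_\Sigma(M)$ is empty in the following two cases.
\begin{enumerate}
\item $Y = \left( \begin{smallmatrix} 1 & \alpha \\ \alpha & \beta \end{smallmatrix} \right)$, with $1, \alpha, \beta$ linearly independent over $\Q$. This analytic family has generic Mumford--Tate group $G$.
\item $Y$ is the identity. This family comes from an algebraic one, namely the square of the Legendre family, whose generic Mumford--Tate group is smaller than $G$.
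\end{enumerate}
\end{prop}

\begin{proof}
The period map is an immersion. The stabilizer $\mathrm U(2)$ of a point of the Siegel space acts irreducibly on the tangent space $\operatorname{Sym}^2 \C^2$. So a line cannot lie in all the rotations of a hyperplane. This is Chai's hypothesis, and the density of $\HL(M)$ follows from \cite{Chai}.

Let $t \in \Sigma$. An element $R$ as above is a real $2 \times 2$ matrix which preserves the invariant part $\Q^2$ of the rational homology, so it has rational entries. Since $R^2 = 3$, it has trace zero. Write $R = \left( \begin{smallmatrix} u & v \\ w & -u \end{smallmatrix} \right)$. The Hermitian form of the polarization is proportional to $Y^{-1}$, so $R$ is fixed by the Rosati involution if and only if $RY$ is symmetric.

In case $(1)$ this says that $2u \alpha + v \beta - w = 0$, whence $R=0$. In case $(2)$ it says that $v = w$, whence $u^2 + v^2 = 3$, which has no rational solutions. So $\HL_\Sigma(M)$ is empty in both cases.

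It remains to compute the generic Mumford--Tate group in case $(1)$. An abelian surface whose Mumford--Tate group is not $\GSp_4$ has Picard number at least two. Its period matrix $T$ then satisfies a non-trivial rational linear relation among $1$, $T_{11}$, $T_{12}$, $T_{22}$ and $\det T$. For $T = tY$ these are the functions $1$, $t$, $\alpha t$, $\beta t$ and $t^2 \det Y$, which are linearly independent over $\Q$. Hence such a relation exists only for countably many $t$.
\end{proof}

\subsection{Distribution}
Over $\C$, Tayou and Tholozan \cite{TT} prove equidistribution theorems for typical Hodge loci, where the limit is given by a differential form. The proof of Theorem \ref{main} shows that real translates of $D_M$ are transverse to $\Phi$ outside a nowhere dense analytic subset of $\mathcal J_\Sigma$. This suggests the following.

\medskip

\noindent {\bf Question.} {\it Do the transverse components of $\HL_\Sigma(M)$, ordered by a natural discriminant, equidistribute in $\Sigma$? If so, how does their number compare with that of the complex components?}

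\section{Real curves with special Jacobians} \label{curves}

We first treat general families of abelian varieties. For them, a real type can be constructed once and for all, independently of the component $\Sigma$.

\subsection{Real types for abelian varieties}
By a \emph{real model of dimension $g$} we mean the following data:
\begin{itemize}
\item a rational symplectic space $(V', \psi')$ of dimension $2g$;
\item a rational involution $\sigma'$ with $\psi'(\sigma' u, \sigma' v) = - \psi'(u,v)$;
\item a complex structure $J'$ on $V'_\R$ which preserves $\psi'$, anticommutes with $\sigma'$ and satisfies $\psi'(u, J'u) > 0$ for $u \neq 0$;
\item a connected $\Q$-subgroup $M' \subset \GSp(V', \psi')$, normalized by $\sigma'$, through which the Hodge structure $h'$ defined by $J'$ factors.
\end{itemize}
We denote by $\delta$ the complex dimension of the orbit $M'(\R)h'$.

\begin{prop} \label{abelian}
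Let $A \rightarrow S$ be a polarized abelian scheme of relative dimension $g$, defined over $\R$, with $m$ moduli and with monodromy Zariski dense in $\Sp_{2g}$. Then every real model of dimension $g$ defines a real type $(M,h)$ on every component $\Sigma$ of $S(\R)$. If
\[ m + \delta \geq \frac{g(g+1)}{2}, \]
then $\HL_\Sigma(M)$ is dense in $\Sigma$.
\end{prop}

\begin{proof}
Here $V$ is the first rational homology of a fibre and $G = \GSp(V, \psi)$, where $\psi$ is the polarization. Since the polarization is defined over $\R$, the involution $\sigma$ reverses the sign of $\psi$. Its eigenspaces $V^+$ and $V^-$ are therefore complementary Lagrangians, and the same holds for $\sigma'$. Choosing bases of the two positive eigenspaces, and the dual bases of the negative ones, we obtain an isomorphism $(V', \psi', \sigma') \cong (V, \psi, \sigma)$. Let $(M,h)$ be the image of $(M',h')$.

A complex structure $J$ which is polarized by $\psi$ and anticommutes with $\sigma$ exchanges $V^+_\R$ and $V^-_\R$. It is determined by the positive definite symmetric form $\psi(u,Jv)$ on $V^+_\R$, and every such form occurs. So these complex structures form a connected set, which must be $D_\Sigma$. Hence $h \in D_\Sigma$ and $(M,h)$ is a real type, of codimension $g(g+1)/2 - \delta$. We conclude by Corollary \ref{simple}.
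\end{proof}

\subsection{Real multiplication} \label{RM}
Let $F$ be a totally real field whose degree $e$ divides $g$. Take $V' = F^{g/e} \oplus F^{g/e}$ with
\[ \psi' \big( (u,v), (u',v') \big) = \operatorname{Tr}_{F/\Q}(u \cdot v' - u' \cdot v), \]
\[ \sigma'(u,v) = (u,-v), \qquad J'(u,v) = (-v,u). \]
Let $M'$ be the group of $F$-linear elements of $\GSp(V',\psi')$. This is a real model. The domain of $M'$ is a product of $e$ Siegel spaces of genus $g/e$, so the codimension of the type is
\begin{equation} \label{codim_RM}
c = \frac{g(g+1)}{2} - \frac{g}{2} \left( \frac{g}{e} + 1 \right) = \frac{g^2(e-1)}{2e}.
\end{equation}
The field $F$ acts on $V$ by self-adjoint operators which commute with $\sigma$ and with $M$. If $x \in \St$, $a \in H(\Q)$ and $\Phi(x) \in aD_M$, then $aFa^{-1}$ commutes with $\sigma$ and with $h_x$. Thus $F$ embeds in the algebra of endomorphisms of the fibre which are defined over $\R$, and its image is fixed by the Rosati involution.

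\subsection{A real Mumford model} \label{mumford}
We recall the construction of \cite[\S 4]{Mum}. Let $F$ be a totally real cubic field. Let $\mathcal D$ be a quaternion algebra over $F$ which is split at exactly one real place and whose corestriction to $\Q$ is the matrix algebra $\mathrm M_8(\Q)$. There is then a homomorphism $\Nm: \mathcal D^* \rightarrow \GL(V')$ of algebraic groups over $\Q$, where $V' = \Q^8$. Over $\R$ we have
\[ \mathcal D \otimes_\Q \R = \mathrm M_2(\R) \times \mathbb H \times \mathbb H, \qquad V'_\R = \R^2 \otimes \R^4, \]
and $\Nm(d_1, d_2, d_3) = d_1 \otimes d_2 \otimes d_3$. Let $\mathcal D^1$ be the group of elements of reduced norm one. Up to a scalar, it preserves a unique symplectic form $\psi'$ on $V'$. Over $\R$ this is the product of the area form on $\R^2$ with the Euclidean form on $\R^4$. For $d \in \mathcal D^*$, the element $\Nm(d)$ multiplies $\psi'$ by $N_{F/\Q}(\operatorname{Nrd} d)$. Let
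\[ M' = \mathbb G_m \cdot \Nm(\mathcal D^1). \]
An abelian fourfold is of \emph{Mumford type} if its Mumford--Tate group is of this form. Since $V'_\C$ is an irreducible representation of $M'$, such a fourfold has no endomorphisms besides $\Z$.

To obtain a real model we choose
\[ \lambda = 2 \cos (2\pi/7), \qquad F = \Q(\lambda). \]
The element $\lambda$ has norm $1$. It is positive at one real place and negative at the other two. Let $\mathcal D$ be generated by $\mathbf i$ and $\mathbf j$, with
\[ \mathbf i^2 = -1, \qquad \mathbf j^2 = \lambda, \qquad \mathbf i \mathbf j = - \mathbf j \mathbf i. \]
It is split at exactly one real place. By the projection formula, the Brauer class of its corestriction is the symbol $(-1, N_{F/\Q} \lambda)$, which is trivial. Set
\[ \sigma' = \Nm(\mathbf j), \qquad J' = \Nm(\mathbf i, 1, 1). \]
Then $\sigma'$ is rational and $\sigma'^2 = N_{F/\Q}(\lambda) = 1$. It multiplies $\psi'$ by $N_{F/\Q}(-\lambda) = -1$ and it normalizes $M'$. Moreover $J'^2 = -1$, and $\sigma'$ anticommutes with $J'$ because $\mathbf j$ anticommutes with $\mathbf i$. The form $\psi'(u,J'u)$ is definite, and we fix the sign of $\psi'$ so that it is positive. We have obtained a real model with $g=4$ and $\delta = 1$.

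Notice that a Hodge structure in $M'(\R)h'$ is either of CM type or has Mumford--Tate group $M'$. Indeed, the Lie algebra of its Hodge group is a reductive subalgebra of $\mathfrak{sl}_2 \oplus \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$, generated by the Galois conjugates of an element of the first summand. It is therefore the sum of three conjugate reductive subalgebras of $\mathfrak{sl}_2$, and so it is either abelian or everything.

\subsection{Proof of Theorem \ref{int_curves}}
Let $S$ be the Hilbert scheme of smooth tricanonically embedded curves of genus $g$, over $\R$. It is smooth and geometrically connected \cite{DM}, and every real curve of genus $g$ is the fibre over a point of $S(\R)$. The family of Jacobians has monodromy $\Sp_{2g}(\Z)$ and, by Torelli's theorem, $m = 3g-3$ moduli.

Take the model of \S \ref{RM} with $e=g$. By \eqref{codim_RM} its codimension is $g(g-1)/2$, which is at most $3g-3$ when $g \leq 6$. By Proposition \ref{abelian}, the curves with real multiplication by $F$ defined over $\R$ are dense in every component of $S(\R)$. This proves $(1)$. The same computation applies to every real quadratic field when $g = 4, 6, 8, 10$, and to every totally real cubic field when $g=6$.

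Now let $g=4$ and take the model of \S \ref{mumford}. Then $m + \delta = 10$, so by Proposition \ref{abelian} the set $\HL_\Sigma(M)$ is dense in every component $\Sigma$. The Jacobians at its points are either of Mumford type or of CM type. We discard the latter as in \cite{BKU}, by means of the Andr\'e--Oort theorem for $\mathcal A_g$, proved by Tsimerman \cite{Tsi}: an irreducible subvariety of $\mathcal A_g$ with a Zariski dense set of CM points is a special subvariety. The closure of the Torelli locus in $\mathcal A_4$ is a proper subvariety with generic Mumford--Tate group $\GSp_8$, so it is not special. Hence the curves with CM Jacobian lie in a proper Zariski closed subset of $S(\C)$, whose intersection with $S(\R)$ is closed and nowhere dense. The remaining points of $\HL_\Sigma(M)$ are still dense in $\Sigma$, and this proves $(2)$. \qed

\begin{thebibliography}{99}

\bibitem{And} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

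\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020), 161--202.

\bibitem{BT} B.~Bakker and J.~Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019), 77--94.

\bibitem{BKU} G.~Baldi, B.~Klingler and E.~Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024), 441--487.

\bibitem{Ben1} O.~Benoist, \emph{Sums of three squares and Noether--Lefschetz loci}, Compos. Math. 154 (2018), 1048--1065.

\bibitem{Ben2} O.~Benoist, \emph{The period-index problem for real surfaces}, Publ. Math. IH\'ES 130 (2019), 63--110.

\bibitem{Chai} C.-L.~Chai, \emph{Density of members with extra Hodge cycles in a family of Hodge structures}, Asian J. Math. 2 (1998), 405--418.

\bibitem{CHM} C.~Ciliberto, J.~Harris and R.~Miranda, \emph{General components of the Noether--Lefschetz locus and their density in the space of all surfaces}, Math. Ann. 282 (1988), 667--680.

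\bibitem{CP} E.~Colombo and G.~P.~Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990), 161--178.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{ES} S.~Eterovi\'c and T.~Scanlon, \emph{Likely intersections}, arXiv:2211.10592.

\bibitem{dGF} O.~de Gaay Fortman, \emph{Real moduli spaces and density of non-simple real abelian varieties}, Q. J. Math. 73 (2022), arXiv:2008.12976.

\bibitem{GGK} M.~Green, P.~Griffiths and M.~Kerr, \emph{Mumford--Tate groups and domains}, Ann. of Math. Stud. 183, Princeton University Press, 2012.

\bibitem{Khe} N.~Khelifa, \emph{On the distribution of mixed Hodge loci}, arXiv:2603.20272.

\bibitem{KU} N.~Khelifa and D.~Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

\bibitem{Mum} D.~Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. 181 (1969), 345--351.

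\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{TT} S.~Tayou and N.~Tholozan, \emph{Equidistribution of Hodge loci II}, Compos. Math. 159 (2023), 1--52.

\bibitem{Tsi} J.~Tsimerman, \emph{The Andr\'e--Oort conjecture for $\mathcal A_g$}, Ann. of Math. 187 (2018), 379--390.

\end{thebibliography}

\end{document}
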